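# Sharp bounds for solenoidal extensions around an obstacle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fragalà, Gazzola and Sperone bounded the Dirichlet norm of a divergence-free extension of boundary data in a square or cube containing an obstacle. Their bound grows at least like $\varepsilon^{-3}$ in the plane and $\varepsilon^{-7/2}$ in space, where $\varepsilon$ is the gap between the obstacle and the wall. We determine the least possible norm for each $H^{1/2}$ datum, up to constants independent of the gap. The upper bound is explicit and holds for every obstacle in every convex container, in every dimension. The matching lower bound holds for obstacles star-shaped with respect to a ball, and for all connected obstacles in the plane. In the cube we obtain the optimal rate $\varepsilon^{-3/2}$, with a leading coefficient within a factor $2$ of the best possible. We also find the exact order of the Bogovskii constant of a cube with a box removed.

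## 1. Introduction and results

Let $Q\subset\mathbb R^d$, $d\ge2$, be bounded, open and convex, with boundary $\Sigma$ and outer normal $n$. An *obstacle* is a compact set $K\subset Q$ that is the closure of a nonempty Lipschitz open set. After filling any cavities, we assume that $\Omega=Q\setminus K$ is connected. A *datum* is a field $h\in H^{1/2}(\Sigma;\mathbb R^d)$ with $\int_\Sigma h\cdot n=0$. Writing $\|\cdot\|_D$ for the norm of $L^2(D)$, we study
$$E_K(h)=\min\{\|\nabla v\|_\Omega:\ v\in H^1(\Omega;\mathbb R^d),\ \operatorname{div}v=0,\ v|_\Sigma=h,\ v|_{\partial K}=0\}.$$
The minimiser is the Stokes velocity, which is linear in $h$.

The *Bogovskii constant* $C_B(\Omega)$ is the least $C$ such that every $g\in L^2(\Omega)$ of mean zero equals $\operatorname{div}w$ for some $w\in H^1_0(\Omega)$ with $\|\nabla w\|_\Omega\le C\|g\|_\Omega$.

### Previous results

Let $Q=(-L,L)^d$ with $d=2,3$, and let $K$ lie in a centred box $P$ with half-sides $L>a\ge b\ (\ge c)$. Let $h$ be continuous, $H^1$ on each face, and zero at the vertices if $d=3$. Fragalà, Gazzola and Sperone [1, Theorem 2.1] proved
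$$E_K(h)\le\Gamma:=\frac{1+M}{L-a}\|A_1\|_Q+\|\nabla A_1\|_Q+M\|\operatorname{div}A_1\|_Q .\tag{1}$$
Here $A_1$ is a particular extension of $h$, and $M$ is an explicit upper bound for $C_B(Q\setminus\overline P)$. As we check in §5.4,
$$M\ge400\Big(\frac L{L-a}\Big)^2\quad(d=2),\qquad M\ge1500\Big(\frac L{L-a}\Big)^{5/2}\quad(d=3).\tag{2}$$
To my knowledge, (1) is still the best explicit bound for general data. It is the one used in [2]. Related work is of three kinds.

* Explicit extensions of constant data are constructed in [3, 4].
* Bogovskii constants have been estimated for star-shaped domains [5, 6], for ellipsoids and annuli [7], and for particular polygons and polyhedra [8].
* Lubrication theory describes Stokes flow asymptotically in given families of thin gaps [9, 10, 11]. The cube of the gap and the number $12$, which appear below, are classical there.

The new point here is a non-asymptotic, two-sided estimate that is uniform in the obstacle and valid for every datum.

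### Main theorem

Put $\delta(x)=\operatorname{dist}(x,K)$. Let $[h]=\min\{\|\nabla A\|_Q: A|_\Sigma=h\}$ be the $H^{1/2}$ seminorm. Define
$$\mathcal R_K(h)=\sup\Big\{\int_\Sigma q\,h\cdot n:\ q\in H^1(\Sigma),\ \|\delta^{3/2}\nabla_\Sigma q\|_\Sigma\le1\Big\},$$
$$\mathcal N_K(h)=[h]+\|\delta^{-1/2}h\|_\Sigma+\mathcal R_K(h).$$
Thus $\mathcal R_K(h)^2$ is the energy of the solution of the Reynolds equation $-\operatorname{div}_\Sigma(\delta^3\nabla_\Sigma q)=h\cdot n$. In the plane, $\mathcal R_K(h)=\min_{\lambda\in\mathbb R}\|\delta^{-3/2}(\psi-\lambda)\|_\Sigma$, where $\psi$ is a primitive of $h\cdot n$ along $\Sigma$.

**Theorem 1.** Let $B_r\subset Q\subset B_R$ be concentric balls, let $\kappa=R/r$, and let $h$ be any datum.

(a) For every obstacle, $E_K(h)\le41\,d^{3/2}\kappa^2\,\mathcal N_K(h)$.

(b) If $K$ is star-shaped with respect to $B_r$, then $\mathcal N_K(h)\le3\kappa^{(d+3)/2}E_K(h)$. This covers every convex $K\supset B_r$.

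(c) If $d=2$ and $K$ is connected, then $\mathcal N_K(h)\le CE_K(h)$, where $C$ depends only on $Q$ and on a lower bound for $\operatorname{diam}K$.

The estimate detects the shape of the obstacle. For the disc of radius $1-\varepsilon$ in $(-1,1)^2$, we have $\delta\asymp\varepsilon+\xi^2$ at distance $\xi$ from the midpoint of a side. So $E_K(h)\asymp\varepsilon^{-5/4}$ whenever the values of $\psi$ at the four midpoints are not all equal.

### The cube

In the setting of [1] the constants are small. Put $\|f\|_{-1}=\sup\{\int_\Sigma fq:\|\nabla_\Sigma q\|_\Sigma\le1\}$.

**Theorem 2.** Let $Q=(-L,L)^d$ with $d=2,3$, and let $0<\varepsilon\le L/2$. Suppose $K\subset K_\varepsilon:=[-L+\varepsilon,L-\varepsilon]^d$. Put $S=Q\setminus K_\varepsilon$, $c_2=8$ and $c_3=14$. Let $h$ be any datum, and let $A\in H^1(S)$ satisfy $A|_\Sigma=h$. Then
$$E_K(h)\le\frac{4\sqrt3}{\varepsilon^{3/2}}\|h\cdot n\|_{-1}+\frac{c_d+8}\varepsilon\|A\|_S+\|\nabla A\|_S+c_d\|\operatorname{div}A\|_S,\tag{3}$$
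$$E_K(h)\le\frac{1+m}\varepsilon\|A\|_S+\|\nabla A\|_S+m\|\operatorname{div}A\|_S,\qquad m=c_d+\frac{9L}\varepsilon.\tag{4}$$
If $h\in H^1(\Sigma)$, then
$$E_K(h)\le9L\,\varepsilon^{-3/2}\|h\cdot n\|_\Sigma+22\,\varepsilon^{-1/2}\|h\|_\Sigma+25\,\varepsilon^{1/2}\|\nabla_\Sigma h\|_\Sigma.\tag{5}$$
The leading coefficient in (3) is optimal up to a factor $2$, because for every datum
$$\lim_{\varepsilon\to0}\varepsilon^{3/2}E_{K_\varepsilon}(h)=2\sqrt3\,\|h\cdot n\|_{-1}.\tag{6}$$

To compare with (1), take $A=A_1$ and $\varepsilon=\min(L-a,L/2)$. Then $\varepsilon\ge(L-a)/2$ and $1+m\le34L/(L-a)$. By (2), **the bound (4) is strictly smaller than $\Gamma$ for every geometry and every nonzero datum allowed in [1].**

For example, take the planar geometry $L=1$, $a=0.7$, $b=0.5$ used in [1]. Then $M>13000$, while $m=38$. For the Couette datum $h=(1+x_2,0)$ one has $\Gamma>10^5$, while (3) gives $E_K(h)<200$.

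### The Bogovskii constant

Let $\mathcal P_K$ be the best constant in
$$\min_{\lambda\in\mathbb R}\|\delta^{1/2}(q-\lambda)\|_\Sigma\le\mathcal P_K\|\delta^{3/2}\nabla_\Sigma q\|_\Sigma,\qquad q\in H^1(\Sigma).$$

**Theorem 3.** (a) In the setting of Theorem 1(b), $C_B(\Omega)\asymp1+\mathcal P_K$, with constants depending only on $d$ and $\kappa$.

(b) Let $Q=(-L,L)^d$ and $K=\prod_i[-a_i,a_i]$, with $L>a_1\ge\dots\ge a_d\ge r>0$. Put $\varepsilon_i=L-a_i$. With constants depending only on $d$ and $L/r$,
$$C_B(Q\setminus K)\asymp\frac L{\varepsilon_1}+\frac{L\,\varepsilon_d^{1/2}}{\varepsilon_{d-1}^{3/2}}.$$

(c) In the setting of Theorem 2, $C_B(Q\setminus K_\varepsilon)\le15+9L/\varepsilon$.

### Method

We estimate the Stokes pressure, which is harmonic, and use no singular integrals. Lemma 4 is a version of a classical weighted estimate for harmonic functions. Zsuppán [12] uses such an estimate to compare the Friedrichs–Velte and improved Poincaré constants; see also [5].

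We then split the pressure into a function on the wall and a remainder. Splittings of this type in thin domains are due to Casado-Díaz, Luna-Laynez and Suárez-Grau [13]. Ours has explicit constants and works in a collar of arbitrary Lipschitz thickness.

## 2. Reduction to harmonic pressures

Put $\varrho=\operatorname{dist}(\cdot,\partial\Omega)$. In this section all norms are over $\Omega$.

**Lemma 4.** Let $p\in L^2(\Omega)$ be harmonic, and suppose $|\int p\operatorname{div}\varphi|\le N\|\nabla\varphi\|$ for all $\varphi\in H^1_0(\Omega)$. Then $\|\varrho\nabla p\|\le2N$.

*Proof.* For harmonic $u$ and compactly supported Lipschitz $\chi$, integrate the identity
$$|\nabla(\chi u)|^2=u^2|\nabla\chi|^2+\nabla u\cdot\nabla(\chi^2u).$$
This gives $\|\nabla(\chi u)\|=\|u\nabla\chi\|$. Apply it with $u=\partial_ip$ and $\chi=\zeta^2$, where $\zeta=(\varrho-1/k)_+$. Since $|\nabla\zeta|\le1$, the field $\varphi=\zeta^2\nabla p$ satisfies $\|\nabla\varphi\|\le2\|\zeta\nabla p\|$. Hence
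$$\|\zeta\nabla p\|^2=-\int p\operatorname{div}\varphi\le2N\|\zeta\nabla p\|.$$
Let $k\to\infty$. ∎

In particular, $\varrho\nabla p\in L^2$ for every harmonic $p\in L^2$.

**Lemma 5.** Let $g\in L^2(\Omega)$ satisfy $|\int gp|\le X\|\varrho\nabla p\|$ for all harmonic $p\in L^2(\Omega)$.

(i) If $g=\operatorname{div}W$, where $W\in H^1(\Omega)$, $W|_\Sigma=h$ and $W|_{\partial K}=0$, then $E_K(h)\le\|\nabla W\|+2X$.

(ii) There is $w\in H^1_0(\Omega)$ with $\operatorname{div}w=g$ and $\|\nabla w\|\le\|g\|+2X$.

*Proof.* We use the following standard fact for bounded Lipschitz domains [14, Chapters III–IV]. Among fields with prescribed compatible trace and divergence, the Dirichlet norm has a minimiser $v$. Moreover, there is $p\in L^2$ with
$$\int\nabla v:\nabla\varphi=\int p\operatorname{div}\varphi\qquad\text{for all }\varphi\in H^1_0 .\tag{7}$$
Then $\Delta p=\Delta\operatorname{div}v$. So if $\operatorname{div}v$ is harmonic, Lemma 4 gives $\|\varrho\nabla p\|\le2\|\nabla v\|$.

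(i) Let $v$ attain $E_K(h)$, and take $\varphi=v-W$ in (7). Then
$$\|\nabla v\|^2=\int\nabla v:\nabla W-\int pg\le\|\nabla v\|\,(\|\nabla W\|+2X).$$

(ii) Taking $p=1$ in the hypothesis shows that $\int g=0$. On $H^2_0$ we have $\|\nabla^2u\|=\|\Delta u\|$, so $\Delta H^2_0$ is closed in $L^2$. Its orthogonal complement consists of the harmonic functions. Decompose $g=\Delta u+g_0$ accordingly, and note that $\int g_0=0$.

Let $v\in H^1_0$ be the minimiser with divergence $g_0$, and let $p$ be its pressure. Then
$$\|\nabla v\|^2=\int pg_0=\int pg\le2X\|\nabla v\|.$$
Take $w=\nabla u+v$. ∎

## 3. Estimates in a collar

Put $\mu(s)=\min(s,1-s)$. Then $\int_0^1\mu^2=1/12$ and $\int_0^1\mu^4=1/80$.

**Lemma 6.** If $Z\in C^1(0,1)\cap L^2(0,1)$ and $\int_0^1\mu^2Z=0$, then $\|Z\|\le2\|\mu Z'\|$ in $L^2(0,1)$.

*Proof.* We may assume $\mu Z'\in L^2$. Then $\mu Z^2$ has an integrable derivative, so it has limits at $0$ and $1$. These limits vanish because $Z\in L^2$.

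Put $G=2\mu Z'+\mu'Z$ and $z=Z(1/2)$. Integration by parts on the two halves of the interval gives
$$\|G\|^2=4\|\mu Z'\|^2-\|Z\|^2+2z^2,\qquad\int\mu^2\mu'G=\frac z2-5\int\mu^2Z=\frac z2 .$$
The second identity yields $z^2\le\|G\|^2/20$. The first then yields $4\|\mu Z'\|^2-\|Z\|^2\ge0$. ∎

### Coordinates

Centre the balls $B_r\subset Q\subset B_R$ at the origin. For a Lipschitz function $\theta:\Sigma\to(0,1)$, let the *collar* $S$ be the image of the bi-Lipschitz map
$$\Sigma\times(0,1)\ni(y,s)\mapsto x=ty,\qquad t=1-s\theta(y).$$
Write $dy$ for surface measure and $\nu=y\cdot n\in[r,R]$. Then
$$dx=t^{d-1}\theta\nu\,ds\,dy,\qquad|\partial_sx|\le R\theta .\tag{8}$$
By convexity, $ty+(1-t)B_r\subset Q$, so $\operatorname{dist}(x,\Sigma)\ge rs\theta$.

Call the collar *admissible* if $\delta(x)\ge r(1-s)\theta$ in $S$. In that case $S\subset\Omega$ and
$$\varrho(x)\ge r\theta(y)\mu(s).\tag{9}$$

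Set $\tau=1-\max\theta$ and $\ell=\|\nabla_\Sigma\theta\|_\infty$, and define
$$\omega=\tau^{-(d-1)/2},\qquad\Lambda=\max_{\tau\le t\le1}\frac{t+R\ell}{t^{(d-1)/2}},\qquad|q|_\theta^2=\int_\Sigma r^2\theta^3\nu\,|\nabla_\Sigma q|^2 .$$

For $q\in H^1(\Sigma)$, put $\tilde q(ty)=q(y)$. The gradient of $\tilde q$ is orthogonal to $y$, and its component tangent to $\Sigma$ at $y$ is $\nabla_\Sigma q/t$. Therefore
$$|\nabla\tilde q|\le\frac{|y|}{t\nu}|\nabla_\Sigma q|\le\frac\kappa t|\nabla_\Sigma q|.\tag{10}$$
For $g\in L^2(S)$ of mean zero, put $\langle g\rangle=\sup\{\int_Sg\tilde q:|q|_\theta\le1\}$.

**Proposition 7.** Let $S$ be admissible, and let $g\in L^2(S)$ have mean zero. For every harmonic $p\in L^2(\Omega)$,
$$\Big|\int_Sgp\Big|\le\big(2\kappa\omega\|g\|_S+2\sqrt3\,\Lambda\langle g\rangle\big)\|\varrho\nabla p\|_\Omega.\tag{11}$$
Consequently, if $W\in H^1(Q)$ has trace $h$ and vanishes outside $S$, then
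$$E_K(h)\le\|\nabla W\|_S+4\kappa\omega\|\operatorname{div}W\|_S+4\sqrt3\,\Lambda\langle\operatorname{div}W\rangle.\tag{12}$$

*Proof.* Put $p_s(y)=p(ty)$ and $q=12\int_0^1\mu^2p_s\,ds$. On almost every ray, Lemma 6 together with (8) and (9) gives
$$\int_0^1|p_s-q|^2ds\le4\int_0^1\mu^2R^2\theta^2|\nabla p|^2ds\le4\kappa^2\int_0^1\varrho^2|\nabla p|^2ds .$$
Multiply by $\theta\nu$ and integrate over $\Sigma$. Since $\omega^{-2}\le t^{d-1}\le1$, we obtain
$$\|p-\tilde q\|_S\le2\kappa\omega\|\varrho\nabla p\|_S .$$

By the chain rule, $|\nabla_\Sigma p_s|\le(t+R\ell)|\nabla p|$. Since $12\mu^2ds$ is a probability measure,
$$|\nabla_\Sigma q|^2\le12\Lambda^2\int_0^1\mu^2|\nabla p|^2t^{d-1}ds .$$
Multiply by $r^2\theta^3\nu$, integrate, and use (9). This gives $|q|_\theta\le2\sqrt3\,\Lambda\|\varrho\nabla p\|_S$. The same bound shows that the integral defining $q$ converges in $H^1(\Sigma)$.

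Writing $p=(p-\tilde q)+\tilde q$ proves (11). Lemma 5(i) then gives (12). ∎

### Cutting off an extension

Let $\phi=1-s$ in $S$ and $\phi=0$ in $Q\setminus S$. As a function of $x$, $t$ is the gauge of $Q$, so $|\nabla t|\le1/r$. From $s=(1-t)/\tilde\theta$ and (10),
$$|\nabla\phi|\le\frac\beta{r\tilde\theta},\qquad\beta=1+\frac{R\ell}\tau .$$
Since $1-s\le t\le1$, we have $\int_0^1(1-s)^2t^{d-3}ds\le1/d_*$, where $d_*=\min(d,3)$. So (8) and (10) give
$$\|r\tilde\theta\phi\nabla\tilde q\|_S\le\kappa d_*^{-1/2}|q|_\theta.\tag{13}$$

Let $A\in H^1(S)$ satisfy $A|_\Sigma=h$, and put $\alpha=\|A/(r\tilde\theta)\|_S$. The product rule gives
$$\|\nabla(\phi A)\|_S\le\|\phi\nabla A\|_S+\beta\alpha,\qquad\|\operatorname{div}(\phi A)\|_S\le\|\phi\operatorname{div}A\|_S+\beta\alpha.\tag{14}$$
Integration by parts and (13) give
$$\Big|\int_S\tilde q\operatorname{div}(\phi A)-\int_\Sigma q\,h\cdot n\Big|=\Big|\int_S\phi A\cdot\nabla\tilde q\Big|\le\kappa d_*^{-1/2}\alpha\,|q|_\theta.\tag{15}$$

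## 4. Proof of Theorem 1

### 4.1. The upper bound

Take $\theta=\delta/(2dR)$, so that $\theta\le1/d$. The collar is admissible, since $\delta(x)\ge\delta(y)-R\theta\ge r\theta$. Moreover,
$$\tau\ge1-\tfrac1d,\qquad\omega\le\sqrt e,\qquad R\ell\le\tfrac14,\qquad\beta\le\tfrac32,\qquad\Lambda\le\tfrac54\sqrt e .$$
In particular $4\omega\le6.6$ and $4\sqrt3\,\Lambda\le14.3$. Also $|q|_\theta\ge(2d\kappa)^{-3/2}\|\delta^{3/2}\nabla_\Sigma q\|_\Sigma$.

Let $A$ attain $[h]$. Apply (12) to $W=\phi A$, using (14), (15) and $|\operatorname{div}A|\le\sqrt d\,|\nabla A|$. This gives
$$E_K(h)\le(1+6.6\kappa\sqrt d)\,[h]+22\kappa\alpha+14.3\,(2d\kappa)^{3/2}\mathcal R_K(h).$$

On almost every ray, the one-dimensional Poincaré inequality gives
$$\|A\|_{L^2(ds)}\le|h(y)|+\tfrac2\pi R\theta\|\nabla A\|_{L^2(ds)}.$$
By (8), it follows that
$$\alpha\le\Big(\int_\Sigma\frac{\nu|h|^2}{r^2\theta}\Big)^{1/2}+\frac2\pi\kappa\omega[h]\le\kappa\sqrt{2d}\,\|\delta^{-1/2}h\|_\Sigma+1.05\,\kappa[h].$$
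After substitution, each of the three coefficients is at most $41d^{3/2}\kappa^2$. This proves (a).

### 4.2. Star-shaped obstacles

The set $K$ is a union of convex sets containing $B_r$. Its gauge $\gamma$ is the infimum of their gauges, and is therefore $1/r$-Lipschitz. We have $K=\{\gamma\le1\}$, and $1<\gamma\le\kappa$ on $\Sigma$.

Take $\theta=1-1/\gamma$ on $\Sigma$. Then $S=\Omega$, $\tau\ge1/\kappa$ and $R\ell\le\kappa$. The collar is admissible, because
$$\delta(ty)\ge r\big(t\gamma(y)-1\big)\ge r(1-s)\theta .$$
Since $(1-\theta)y\in K$, we also get $r\theta\le\delta\le R\theta$ on $\Sigma$.

Let $v\in H^1(\Omega)$ vanish on $\partial K$, and put $I(y)=\int_0^1|\nabla v|^2ds$. Then $|v|\le R\theta I^{1/2}$ along almost every ray. By (8),
$$\int_\Sigma\theta I\le r^{-1}\kappa^{d-1}\|\nabla v\|_\Omega^2 .$$
It follows that $\|\delta^{-1/2}v\|_\Sigma\le\kappa^{(d+1)/2}\|\nabla v\|_\Omega$. By (8) and the first inequality in (10), we also have
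$$\Big|\int_\Omega v\cdot\nabla\tilde q\Big|\le R^2\int_\Sigma\theta^2I^{1/2}|\nabla_\Sigma q|\le\kappa^{(d+3)/2}\|\delta^{3/2}\nabla_\Sigma q\|_\Sigma\|\nabla v\|_\Omega.\tag{16}$$

Now let $v$ attain $E_K(h)$. Then $\int_\Omega v\cdot\nabla\tilde q=\int_\Sigma q\,h\cdot n$, so $\mathcal R_K(h)\le\kappa^{(d+3)/2}E_K(h)$. Extending $v$ by zero to $K$ gives $[h]\le E_K(h)$. Adding the three bounds proves (b).

### 4.3. Connected planar obstacles

Let $v$ attain $E=E_K(h)$, and extend it by zero to $K$. Again $[h]\le E$. Since $K$ is connected, $v=\nabla^\perp\Psi$ with $\Psi\in H^2(Q)$ and $\Psi=0$ on $K$. Below, $C$ has the dependence stated in (c).

*Step 1: $\|v/\delta\|_\Omega\le CE$.* Extend $v$ to $\mathbb C$ so that it is constant near infinity and $\|\nabla v\|_{\mathbb C}\le CE$. This is done by applying a Sobolev extension operator of $Q$ to $v$ minus its mean, and adding the mean back.

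For $z_0\in\operatorname{int}K$, the map $T(z)=1/(z-z_0)$ sends $\hat{\mathbb C}\setminus K$ onto a bounded simply connected Lipschitz domain $U$. We have $v\circ T^{-1}\in H^1_0(U)$. Ancona's inequality [15] states that, on a simply connected domain $U\subsetneq\mathbb C$,
$$\|f/\operatorname{dist}(\cdot,\partial U)\|_U\le4\|\nabla f\|_U\qquad\text{for all }f\in H^1_0(U).$$

Let $k(z)\in\partial K$ be a point nearest to $z\in\Omega$. Then
$$\frac{\operatorname{dist}(T(z),\partial U)}{|T'(z)|}\le\frac{|T(z)-T(k(z))|}{|T'(z)|}=\frac{\delta(z)\,|z-z_0|}{|k(z)-z_0|}.$$
By conformal invariance of the Dirichlet integral,
$$\int_\Omega|k(z)-z_0|^2\,|v|^2\delta^{-2}\le CE^2 .$$
Add this inequality for two interior points $z_0$ of $K$ at distance at least $\frac12\operatorname{diam}K$ from each other. This proves the claim.

*Step 2: $\|\Psi/\delta^2\|_\Omega\le\|v/\delta\|_\Omega$.* This is a Hardy inequality of Avkhadiev's type [16], which we prove directly. Let $F\subset\operatorname{int}K$ be finite, and put $\delta_F=\operatorname{dist}(\cdot,F)\ge\delta$. The Voronoi cell in $Q$ of a point of $F$ is convex, and $\Psi$ vanishes near that point.

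On a ray of the cell issuing from that point, integration by parts produces a nonpositive boundary term. Hence
$$\int\Psi^2\rho^{-3}d\rho\le\int\Psi\,\Psi_\rho\,\rho^{-2}d\rho,\qquad\text{so}\qquad\int\Psi^2\rho^{-3}d\rho\le\int\Psi_\rho^2\,\rho^{-1}d\rho .$$
Integrating over the rays and summing over the cells gives
$$\|\Psi/\delta_F^2\|_\Omega\le\|v/\delta_F\|_\Omega\le\|v/\delta\|_\Omega .$$
Let $F$ increase to a dense subset of $K$ and use monotone convergence.

*Step 3: traces.* In the collar of §4.1 we have $|\delta(x)-\delta(y)|\le\delta(y)/4$. For $f\in H^1(Q)$ and almost every $y$,
$$|f(y)|^2\le2\int_0^1\big(|f|^2+R^2\theta^2|\nabla f|^2\big)ds .$$
By (8), for $j=1$ and $j=3$,
$$\int_\Sigma|f|^2\delta^{-j}\le C\int_\Omega\big(|f|^2\delta^{-j-1}+|\nabla f|^2\delta^{1-j}\big).$$
With Steps 1 and 2, this gives $\|\delta^{-1/2}h\|_\Sigma+\|\delta^{-3/2}\Psi\|_\Sigma\le CE$.

Up to sign, $h\cdot n$ is the tangential derivative of $\Psi$. Integration by parts on $\Sigma$ therefore gives $\mathcal R_K(h)\le\|\delta^{-3/2}\Psi\|_\Sigma$. This proves (c). ∎

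## 5. Proof of Theorem 2

Let $\Sigma_i=\{y\in\Sigma:|y_i|=L\}$. For $i\ne k$, the *belt* $\Sigma_i\cup\Sigma_k$ is intrinsically the product of a circle of length $8L$ and $[-L,L]^{d-2}$.

### 5.1. A Poincaré inequality on the wall

**Lemma 8.** If $q\in H^1(\Sigma)$ has mean zero, then $\|q\|_\Sigma\le\frac{4L}\pi\|\nabla_\Sigma q\|_\Sigma$.

*Proof.* The parity components of $q$ under the coordinate reflections are orthogonal for both quadratic forms. So we may treat them separately.

Suppose $q$ is odd in $y_i$. It then has mean zero on each circle of $\Sigma_i\cup\Sigma_k$. Apply Wirtinger's inequality on these circles and sum over $k\ne i$. The belts cover $\Sigma$, and no partial derivative on any face is counted twice. This gives the claim.

Suppose $q$ is even in every variable. The part of a belt in the positive orthant unfolds to $[0,2L]\times[0,L]^{d-2}$, whose Poincaré constant is $2L/\pi$. Any two points of $\Sigma$ lie in a common belt. Each belt has area $2|\Sigma|/d$, and each face lies in $d-1$ belts. Writing $q_{ik}$ for the mean of $q$ on a belt, we get
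$$\|q\|_\Sigma^2=\frac1{2|\Sigma|}\iint|q(y)-q(y')|^2\le\frac2d\sum_{i<k}\|q-q_{ik}\|^2_{\Sigma_i\cup\Sigma_k}\le2\Big(\frac{2L}\pi\Big)^2\|\nabla_\Sigma q\|_\Sigma^2 .\qquad∎$$

### 5.2. The explicit bounds

Take $r=L$, $R=\sqrt d\,L$ and $\theta=\varepsilon/L$. The collar is $S=Q\setminus K_\varepsilon$, and it is admissible. For $d=2,3$ we have
$$\nu=L,\qquad\beta=\Lambda=\kappa d_*^{-1/2}=1,\qquad|q|_\theta=\varepsilon^{3/2}\|\nabla_\Sigma q\|_\Sigma,\qquad\alpha=\|A\|_S/\varepsilon .$$
Since $\tau\ge1/2$, the number $c'=4\kappa\omega$ is at most $8$ for $d=2$, and at most $8\sqrt3<14$ for $d=3$.

Now (12), (14) and (15) give
$$E_K(h)\le\frac{4\sqrt3}{\varepsilon^{3/2}}\|h\cdot n\|_{-1}+\frac{1+c'+4\sqrt3}\varepsilon\|A\|_S+\|\phi\nabla A\|_S+c'\|\phi\operatorname{div}A\|_S.\tag{17}$$
This implies (3).

For (5), take $A=\tilde h$ in (17). By (8), (13) and Lemma 8 respectively,
$$\|\tilde h\|_S\le\varepsilon^{1/2}\|h\|_\Sigma,\qquad\|\phi\nabla\tilde h\|_S\le\varepsilon^{1/2}\|\nabla_\Sigma h\|_\Sigma,\qquad\|h\cdot n\|_{-1}\le\tfrac{4L}\pi\|h\cdot n\|_\Sigma .$$
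It remains to note that $16\sqrt3/\pi<9$ and $1+c'\sqrt d\le25$.

Next let $g\in L^2(S)$ have mean zero. In the definition of $\langle g\rangle$ we may take $q$ of mean zero. Since $\|\tilde q\|_S\le\varepsilon^{1/2}\|q\|_\Sigma$, Lemma 8 gives
$$\langle g\rangle\le\frac{4L}{\pi\varepsilon}\|g\|_S.\tag{18}$$
Combining (12), (14) and (18) proves (4).

### 5.3. The limit

Let $K=K_\varepsilon$ and $f=h\cdot n$. Fix an extension $A\in H^1(Q)$ of $h$. Then $\alpha$ and $\|\nabla(\phi A)\|_S$ are $O(\varepsilon^{-1})$.

*Upper bound.* By the Riesz theorem, there is a tangential field $J_*\in L^2(\Sigma)$ such that
$$\int_\Sigma fq=\int_\Sigma J_*\cdot\nabla_\Sigma q\quad\text{for all }q\in H^1(\Sigma),\qquad\|J_*\|_\Sigma=\|f\|_{-1}.$$
Let $J$ be a smooth tangential field compactly supported in the open faces. Define the Poiseuille field
$$V(ty)=6\varepsilon^{-1}s(1-s)\,t^{2-d}J(y),\qquad V\in H^1_0(S).$$

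Over each face, $V$ is parallel to the face, while $s$ and $t$ depend only on the normal coordinate. So the tangential derivatives of $V$ are $O(\varepsilon^{-1})$. Its inward normal derivative is $6\varepsilon^{-2}(1-2s)J+O(\varepsilon^{-1})$. Hence
$$\|\nabla V\|_S=2\sqrt3\,\varepsilon^{-3/2}\|J\|_\Sigma+O(\varepsilon^{-1/2}),\qquad\|\operatorname{div}V\|_S=O(\varepsilon^{-1/2}).$$
By (8), $\int_SV\cdot\nabla\tilde q=\int_\Sigma J\cdot\nabla_\Sigma q$. For $W=\phi A+V$, (15) therefore gives
$$\langle\operatorname{div}W\rangle\le\varepsilon^{-3/2}\|J_*-J\|_\Sigma+\alpha .$$
By (12),
$$\limsup_{\varepsilon\to0}\varepsilon^{3/2}E_{K_\varepsilon}(h)\le2\sqrt3\,\|J\|_\Sigma+4\sqrt3\,\|J_*-J\|_\Sigma .$$
Let $J\to J_*$ in $L^2(\Sigma)$.

*Lower bound.* Fix a Lipschitz function $q$ on $\Sigma$. Let $\Pi$ be the nearest-point projection onto $K_\varepsilon$, and put $\hat q(x)=q\big(\frac L{L-\varepsilon}\Pi x\big)$ on $\overline S$. These functions are uniformly Lipschitz, and $\hat q\to q$ uniformly on $\Sigma$.

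Let $v$ be the minimiser, and put $u=v-\phi A\in H^1_0(S)$. Then
$$\int_\Sigma fq=\int_Sv\cdot\nabla\hat q+o(1)=\int_Su\cdot\nabla\hat q+o(1).$$

Let $S'$ be the union of the normal segments of length $\varepsilon$ issuing from the faces of $K_\varepsilon$. On almost every such segment, $\nabla\hat q$ is constant and
$$\Big|\int_0^\varepsilon u\,dz\Big|=\Big|\int_0^\varepsilon\Big(\frac\varepsilon2-z\Big)\partial_zu\,dz\Big|\le\Big(\frac{\varepsilon^3}{12}\Big)^{1/2}\|\partial_zu\|_{L^2(0,\varepsilon)}.$$
The set $S\setminus S'$ has measure $O(\varepsilon^2)$. Also $\|u\|_S\le C\varepsilon\|\nabla u\|_S$, by Poincaré's inequality along rays. So $S\setminus S'$ contributes $O(\varepsilon^2)\|\nabla u\|_S$ to the integral. Altogether,
$$\int_\Sigma fq\le\varepsilon^{3/2}\Big(\frac{\|\nabla_\Sigma q\|_\Sigma}{2\sqrt3}+o(1)\Big)\big(E_{K_\varepsilon}(h)+O(\varepsilon^{-1})\big)+o(1).$$
Lipschitz functions are dense in $H^1(\Sigma)$, so (6) follows. ∎

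### 5.4. Verification of (2)

We use the quantities $\sigma_d,\gamma_d$ of [1, (5.1)–(5.2)]. Dropping positive terms from the formulas for $M$ in [1, Theorem 5.1] gives, for $d=2$ and $d=3$ respectively,
$$M\ge\frac{465\,L}{(L-a)^2}\sqrt{\frac{(L^2-ab)\sigma_2}{\gamma_2}},\qquad M\ge\frac{2625\,L}{(L-a)^{5/2}}\sqrt{\frac{(L^3-abc)\sigma_3}{\gamma_3}}.$$
Their definitions give $\sigma_2\ge2(L^2-ab)$ and $\sigma_3\ge4(L^3-abc)$. They also give
$$\gamma_2\le\tfrac12(L-a)^2+2(L-a)(L-b)\le\tfrac52(L-b)^2,\qquad\gamma_3=4Le_2-6e_3\le12L(L-c)^2 ,$$
where $e_2,e_3$ are the elementary symmetric polynomials in $L-a$, $L-b$, $L-c$. Since $L^2-ab\ge L(L-b)$ and $L^3-abc\ge L^2(L-c)$, we obtain (2).

## 6. Proof of Theorem 3

**(a)** In the collar of §4.2,
$$\|\tilde q-\lambda\|_\Omega\asymp\|\delta^{1/2}(q-\lambda)\|_\Sigma,\qquad|q|_\theta\asymp\|\delta^{3/2}\nabla_\Sigma q\|_\Sigma .$$
So $\langle g\rangle\le C\mathcal P_K\|g\|_\Omega$ whenever $g$ has mean zero. By (11) and Lemma 5(ii), $C_B\le C(1+\mathcal P_K)$.

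Conversely, given $q$, choose $\lambda$ so that $g=\tilde q-\lambda$ has mean zero. Solve $\operatorname{div}w=g$ with $w\in H^1_0(\Omega)$ and $\|\nabla w\|_\Omega\le C_B\|g\|_\Omega$. By (16),
$$\|g\|_\Omega^2=-\int_\Omega w\cdot\nabla\tilde q\le C\,C_B\|g\|_\Omega\|\delta^{3/2}\nabla_\Sigma q\|_\Sigma .$$
Thus $\mathcal P_K\le C\,C_B$. Also $C_B\ge d^{-1/2}$, because $|\operatorname{div}w|\le\sqrt d\,|\nabla w|$.

**(b)** Scale so that $L=1$. By (a), it suffices to prove
$$\mathcal P_K^2\asymp H:=\varepsilon_1^{-2}+\varepsilon_d\,\varepsilon_{d-1}^{-3}.$$
On $\Sigma_j$ we have $\delta^2=\varepsilon_j^2+\sum_{k\ne j}z_k^2$, where $z_k=(|y_k|-a_k)_+\le\varepsilon_k$.

*Lower bound.* First take a fixed bump function supported in $\{y_1=1,\ |y_k|<r\text{ for }k\ge2\}$. There $\delta=\varepsilon_1$, so $\mathcal P_K^2\gtrsim\varepsilon_1^{-2}$.

Next take $q=\max(-1,\min(1,y_d/r))$. Where $\nabla_\Sigma q\ne0$ we have $z_d=0$, and hence $\delta\le\sqrt d\,\varepsilon_{d-1}$. On the two faces of $\Sigma_d$ we have $q=\pm1$ and $\delta\ge\varepsilon_d$. So $\mathcal P_K^2\gtrsim\varepsilon_d\,\varepsilon_{d-1}^{-3}$.

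*Upper bound.* Normalise $q$ to have mean zero on $\Sigma_d$, and put $D=\int_\Sigma\delta^3|\nabla_\Sigma q|^2$. For $j<d$ we have $\delta\ge\varepsilon_j$ on the connected belt $\Sigma_j\cup\Sigma_d$. Poincaré's inequality on this belt gives $\int_{\Sigma_j\cup\Sigma_d}q^2\le C\varepsilon_j^{-3}D$. Using $j=d-1$ to control $\Sigma_d$, we get
$$\sum_{j=1}^d\varepsilon_j\int_{\Sigma_j}q^2\le CHD.\tag{19}$$

Since $\delta\le\varepsilon_j+\sum_{k\ne j}z_k$ on $\Sigma_j$, it remains to bound $\int_{\Sigma_j}z_kq^2$ for $k\ne j$.

On each circle of $\Sigma_j\cup\Sigma_k$, consider the four disjoint arcs of length $2\varepsilon_k$ centred at the corners. Parametrise each by arclength $z$, starting from its end in $\Sigma_j$. Then $z=z_k$ on the first half, and $\delta\ge z/2$ on the whole arc.

For $f$ vanishing at $z=2\varepsilon_k$, the identity $\int zf^2=-\int z^2ff'$ gives $\int zf^2\le\int z^3(f')^2$. Apply this to $f=q\min(1,2-z/\varepsilon_k)$ and integrate over the arcs. The result is
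$$\int_{\Sigma_j}z_kq^2\le16D+16\varepsilon_k\int_{\Sigma_k}q^2 .$$
Together with (19) and $H\ge1$, this gives $\int_\Sigma\delta q^2\le CHD$.

**(c)** Combining (11), (18) and Lemma 5(ii) gives $C_B\le1+m$. ∎

## 7. Application to the Navier–Stokes equations

The motivation in [1] is an explicit uniqueness threshold for
$$-\eta\Delta u+(u\cdot\nabla)u+\nabla p=0,\quad\operatorname{div}u=0\ \text{ in }\Omega,\qquad u|_\Sigma=h,\quad u|_{\partial K}=0.\tag{20}$$
Let $Q=(-L,L)^d$. The Ladyzhenskaya and Poincaré inequalities give $\|w\|_{L^4}\le C_4\|\nabla w\|_Q$ on $H^1_0(Q)$. Here $C_4^4=4L^2/\pi^2$ for $d=2$, and $C_4^4=8L/(\sqrt3\,\pi)$ for $d=3$.

**Corollary 9.** In the setting of Theorem 2, let $A\in H^1(Q)$ extend $h$. Let $\Gamma_*$ be the right-hand side of (3) or (4), and put $U=\|A\|_{L^4(Q)}+C_4(\|\nabla A\|_Q+\Gamma_*)$. If $2C_4U<\eta$, then (20) has at most one weak solution.

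*Proof.* Let $v$ attain $E_K(h)$, extended by zero to $K$. Since $v-A\in H^1_0(Q)$, we have $\|v\|_{L^4}\le U$.

Let $u$ be a weak solution, and test (20) with $w=u-v$. By (7) and the skew-symmetry of the convective term,
$$\eta\|\nabla w\|_\Omega^2=\int_\Omega(u\cdot\nabla)w\cdot v\le U\|u\|_{L^4}\|\nabla w\|_\Omega .$$
So $\|u\|_{L^4}\le U+C_4U\eta^{-1}\|u\|_{L^4}$, which gives $\|u\|_{L^4}\le2U$. The difference $z$ between $u$ and a second solution satisfies
$$\eta\|\nabla z\|_\Omega^2=\int_\Omega(z\cdot\nabla)z\cdot u\le2C_4U\|\nabla z\|_\Omega^2 .$$
Hence $z=0$. ∎

For a fixed inflow profile, this guarantees uniqueness up to amplitudes of order $\eta\varepsilon^{3/2}$. Using $\Gamma$ from (1) in the same criterion gives at most order $\eta\varepsilon^3$ in the plane and $\eta\varepsilon^{7/2}$ in space.

## References

1. I. Fragalà, F. Gazzola, G. Sperone, *Solenoidal extensions in domains with obstacles: explicit bounds and applications to Navier–Stokes equations*, Calc. Var. 59 (2020), 196; arXiv:2006.11018.
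2. G. Sperone, *On the steady motion of Navier–Stokes flows past a fixed obstacle in a three-dimensional channel under mixed boundary conditions*, arXiv:2008.08105.
3. F. Gazzola, G. Sperone, *Steady Navier–Stokes equations in planar domains with obstacle and explicit bounds for unique solvability*, Arch. Ration. Mech. Anal. 238 (2020).
4. F. Gazzola, G. Sperone, T. Weth, *A connection between symmetry breaking for Sobolev minimizers and stationary Navier–Stokes flows past a circular obstacle*, arXiv:2112.14122.
5. R. G. Durán, *An elementary proof of the continuity from $L^2_0(\Omega)$ to $H^1_0(\Omega)^n$ of Bogovskii's right inverse of the divergence*, Rev. Un. Mat. Argentina 53 (2012).
6. M. Costabel, M. Dauge, *On the inequalities of Babuška–Aziz, Friedrichs and Horgan–Payne*, Arch. Ration. Mech. Anal. 217 (2015), 873–898.
7. F. Gazzola, H.-C. Grunau, G. Sperone, *A unified approach to the divergence equation and related functional inequalities*, arXiv:2608.25861.
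8. X. Liu, *Verified two-sided bounds for the inf-sup constant of the divergence on planar polygons*, arXiv:2611.31734, and the companion paper on rectangular polyhedra, arXiv:2611.36813.
9. G. Bayada, M. Chambat, *The transition between the Stokes equations and the Reynolds equation: a mathematical proof*, Appl. Math. Optim. 14 (1986).
10. M. Hillairet, T. Kelaï, *Justification of lubrication approximation: an application to fluid/solid interactions*, Asymptot. Anal. 95 (2015).
11. G. Bayada, J. M. Rodríguez, R. Taboada-Vázquez, *Asymptotic justification of the Reynolds equation for a spherical bearing*, arXiv:2606.30148.
12. S. Zsuppán, *On connections between domain specific constants in some norm inequalities*, arXiv:1712.04153.
13. J. Casado-Díaz, M. Luna-Laynez, F. J. Suárez-Grau, *A decomposition result for the pressure of a fluid in a thin domain and extensions to elasticity problems*, SIAM J. Math. Anal. 52 (2020).
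14. G. P. Galdi, *An Introduction to the Mathematical Theory of the Navier–Stokes Equations: Steady-State Problems*, 2nd ed., Springer, 2011.
15. A. Ancona, *On strong barriers and an inequality of Hardy for domains in $\mathbb R^n$*, J. London Math. Soc. (2) 34 (1986), 274–290.
16. F. G. Avkhadiev, *Hardy type inequalities in higher dimensions with explicit estimate of constants*, Lobachevskii J. Math. 21 (2006), 3–31.
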